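\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Relation between $n$-qubit entanglement invariants and two-qubit concurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Yang and Chen expressed five three-qubit invariants through averages of the concurrence left by a projective measurement. We prove that, for every $n\ge4$, averages of the same form give all conjugation-even local unitary invariants of $n$ qubits as rational functions. They therefore determine almost every pure state up to local unitaries and complex conjugation. Joint averages over the measurement outcomes determine every pure state up to local unitaries and conjugation of its tensor factors.
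\end{abstract}
\maketitle

Two pure states carry the same entanglement when a local unitary (LU) transformation takes one to the other, and polynomial invariants decide whether this is so. For two qubits the concurrence is enough \cite{Wootters}. Three qubits need five continuous invariants \cite{Sudbery} and one sign, which tells a state from its complex conjugate \cite{Acin}. For $n\ge3$ qubits there are $2^{n+1}-3n-2$ continuous parameters, and the algebra of invariants is already complicated at $n=4$ \cite{LTT}. One would like a family of measurable invariants that has the same form for all $n$ and is provably complete.

In 2007, Yang and Chen obtained the five three-qubit invariants by measuring one qubit and averaging the concurrence of the other two \cite{YC}. They left the case of more qubits open. Later work on randomized measurements showed that any LU invariant can be assembled from moments of suitable observables, in general non-product ones that need several settings \cite{Wyderka}. The number of settings has been studied for two-qubit invariants and the Kempe invariant \cite{Eisfeld}, and the information in a single setting has been classified at third order for any number of parties \cite{Scala}. Moments of the Husimi function, which are single-setting averages, have been used as entanglement measures \cite{Sugita,MZ,Zhang}. We know of no result showing that these moments, or averaged concurrences, determine a state of four or more qubits. Here we prove that they do.

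We begin by defining the averages and establishing their relation to the invariants. We then show where this relation must fail, and treat the exceptional states by joint averages. A summary closes the paper.

For a two-qubit vector $\chi=\sum\chi_{st}|st\rangle$ with $W=\langle\chi|\chi\rangle$, the concurrence $C$ of the normalized state satisfies
\begin{equation}\label{conc}
WC=2|\chi_{00}\chi_{11}-\chi_{01}\chi_{10}|.
\end{equation}
An \emph{invariant} of an $n$-qubit vector $\psi$ is a polynomial in its amplitudes and their conjugates that is unchanged by $U(2)^n$. It is \emph{even} if it takes the same value on $\psi$ and on the conjugate $\bar\psi$.

Choose qubits $i,j$, and project every other qubit $h$ onto an independent, uniformly random state $|a_h\rangle$. Let $W_{ij}$ be the probability of this outcome and $C_{ij}$ the concurrence of the remaining pair. The averages
\begin{equation}\label{Ckl}
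C^{(k,l)}_{ij}=\left\langle W_{ij}^{k}\,C_{ij}^{2l}\right\rangle,\qquad k\ge1,\quad 0\le 2l\le k,
\end{equation}
are even invariants of degree $2k$. For $n=3$, the cases $(k,l)=(2,1),(3,1),(4,2)$ are the integrals used in Ref.~\cite{YC}, up to normalization.

The Husimi moments $m_k=\big\langle|\langle a_1\cdots a_n|\psi\rangle|^{2k}\big\rangle$ are combinations of these averages. Let $x_\pm$ be the squared Schmidt coefficients of the remaining vector $\chi$. Averaging over $a_j$ gives $\|\langle a_i|\chi\rangle\|^{2k}/(k+1)$, and $\|\langle a_i|\chi\rangle\|^2$ is uniform on $[x_-,x_+]$. The average over both qubits is thus $(k+1)^{-2}\sum_{r=0}^k x_+^rx_-^{k-r}$ (compare Ref.~\cite{MZ}). Since $x_++x_-=W$ and $x_+x_-=W^2C^2/4$, any one pair gives
\begin{equation}\label{mk}
m_k=\frac1{(k+1)^2}\sum_{0\le 2l\le k}\Big(-\frac14\Big)^{l}\binom{k-l}{l}C^{(k,l)}_{ij}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{For every $n\ge4$ there is an integer $K$ with the following properties.}

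(a) \emph{Every even invariant is a rational function of $m_1,\dots,m_K$ and the $C^{(2,1)}_{ij}$, and hence of the averages (\ref{Ckl}). If it is also symmetric under permutations of the qubits, $m_1,\dots,m_K$ suffice.}

(b) \emph{For almost every $\psi$, any state with the same $m_1,\dots,m_K$ and $C^{(2,1)}_{ij}$ is LU equivalent to $\psi$ or $\bar\psi$. With $m_1,\dots,m_K$ alone, this holds up to a permutation of the qubits.}
\medskip

The moments will be shown to determine the complex critical values of the Husimi function. The derivatives of those values then determine the state. Recovering an object from the multiplicative structure of such first-order data is the strategy of Donagi's generic Torelli theorem \cite{Donagi}. Our treatment of the moment generating function follows an idea of Duistermaat and van der Kallen \cite{DvK}. Vector bundles were used in Refs.~\cite{DOT,Turatti} to study the singular vectors of tensors for the Euclidean distance, and to recover a tensor from them. Only the critical \emph{values} are available here.

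We first complexify. Let $V$ and $\tilde V$ be the spaces of multilinear forms in $z_1,\dots,z_n\in\mathbb C^2$ and in $y_1,\dots,y_n\in\mathbb C^2$. A state gives $f\in V$ with coefficients $\psi_s$ and $g\in\tilde V$ with coefficients $\bar\psi_s$. We allow arbitrary $p=(f,g)$, and call $p$ real if it arises from a vector $\psi$. On $Y=(\mathbb P^1\times\mathbb P^1)^n$ put
\begin{equation}
Q=\frac{f(z)g(y)}{\Delta_1\cdots\Delta_n},\qquad \Delta_i=y_i^Tz_i .
\end{equation}
Then $m_k(p)=\int_\gamma Q^k\,\Omega$, where $\gamma=\{y=\bar z\}$. The form $\Omega$ is the normalized area form, which in affine coordinates is proportional to $\prod_i dz_i\wedge dy_i/\Delta_i^2$. By Hilbert's basis theorem we can fix $K$ so that two points with the same $\mu=(m_1,\dots,m_K)$ share all moments.

The group $G=GL_2^n$ acts by $z_i\mapsto A_iz_i$, $y_i\mapsto A_i^{-T}y_i$. Its Lie algebra acts through $\g=\mathbb Ce\oplus\mathfrak{sl}_2^n$, with $ef=f$ and $eg=-g$. Invariants become $G$-invariant polynomials of $p$, and conjugation becomes the exchange of $f$ and $g$. Let $\Gamma$ be generated by $G$, this exchange and the qubit permutations. ``Generic'' will mean outside a proper algebraic subset. Our aim is to show that
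\begin{equation}\label{goal}
\mu^{-1}(\mu(p))=\Gamma p\qquad\text{for generic }p .
\end{equation}

Three lemmas are needed. Let $J_f\subset S^2\g$ be the kernel of the map $\xi\eta\mapsto(\xi f)(\eta f)$. The identity $\sum_\alpha\sigma_\alpha\otimes\sigma_\alpha=2\,\mathrm{SWAP}-1$ shows that $J_f$ always contains the $n$ Casimir relations $\sum_\alpha(\sigma^{(i)}_\alpha)^2-e^2$. The same holds for $J_g$.

\medskip\noindent\textbf{Lemma 1.} \emph{For generic $f$, the map $\xi\mapsto\xi f$ is injective on $\g$. Moreover $\dim J_f=n$ for $n\ge5$, and $\dim J_f=10$ for $n=4$.}
\medskip

Let $n\ge5$. On the smooth hypersurface $f=0$ we have $\xi f=\sum_i a_i(z_i)\partial_if$ in affine coordinates, with $a_i$ quadratic. An element of $J_f$ therefore gives
\begin{equation}\label{qij}
\sum_{i\le j}q_{ij}\,\partial_if\,\partial_jf=0\qquad\text{on }f=0,
\end{equation}
where $q_{ii}(z_i)$ has degree 4 and $q_{ij}(z_i,z_j)$ has bidegree $(2,2)$. Recall that the $m$-qubit hyperdeterminant is irreducible and vanishes exactly on the forms with a singular zero. Its degree $\delta_m$ increases with $m$, with $\delta_3=4$ and $\delta_4=24$ \cite{GKZ}.

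For generic $f$ there are $\delta_{n-1}>4$ values of $z_1$ over which $f=\partial_2f=\dots=\partial_nf=0$ has a solution. There $\partial_1f\ne0$, so $q_{11}=0$. Likewise every $q_{ii}=0$. Next, the pairs $(z_1,z_2)$ over which $f=\partial_3f=\dots=\partial_nf=0$ has a solution form a curve of bidegree $(\delta_{n-2},\delta_{n-2})$. It is reduced and irreducible by Bertini's theorem. At such solutions, $\partial_2f$ vanishes for only finitely many $z_1$, and $\partial_1f$ for only finitely many $z_2$. By (\ref{qij}), $q_{12}$ vanishes on the curve. Since $\delta_{n-2}>2$, we get $q_{12}=0$, and likewise every $q_{ij}=0$.

If $\xi f=0$, apply this to $\xi^2\in J_f$. All $a_i$ vanish, so $\xi\in\mathbb Ce$ and then $\xi=0$. In general, an element with all $q_{ij}=0$ is a combination of Casimir relations plus a term $e\xi$. If it lies in $J_f$, then $\xi f=0$ and so $\xi=0$.

For $n=4$, a generic $f$ is $G$-equivalent to the normal form \cite{Verstraete}
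\begin{equation}\label{nf}
f=\sum_{a=1}^4d_au_av_a,\qquad d_a^2\ \text{distinct}.
\end{equation}
Here $u$ and $v$ are coordinates of $z_1\otimes z_2$ and $z_3\otimes z_4$ with $\sum u_a^2=\sum v_a^2=0$, and $\mathfrak{sl}_2^4$ acts as $\mathfrak{so}_4\oplus\mathfrak{so}_4$. The space $\g f$ is spanned by $f$ and the twelve $u_av_b$ with $a\ne b$, so it has dimension $13=\dim\g$. Products of two of these monomials give every $u_au_cv_bv_d$ in which no index occurs more than twice. Modulo their span, $u_a^2v_a^2\equiv0$, and for $a\ne b$,
\begin{gather*}
\alpha:=u_a^2v_av_b\equiv-u_b^2v_av_b,\qquad \beta:=u_au_bv_b^2\equiv-u_au_bv_a^2,\\
fu_av_b\equiv d_a\alpha+d_b\beta,\qquad fu_bv_a\equiv-d_b\alpha-d_a\beta .
\end{gather*}
Since $d_a^2\ne d_b^2$, both $\alpha$ and $\beta$ lie in the image of $S^2\g$. The image is thus the whole 81-dimensional space of multiquadratic forms, and $\dim J_f=91-81=10$. This proves Lemma 1.

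Let $D\subset Y$ be the union of the hypersurfaces $f=0$, $g=0$ and $\Delta_i=0$. Let $Z$ be the set of critical points of $Q$ on $Y\setminus D$. Being critical at a given point imposes $n$ independent linear conditions on each of $f$ and $g$. Hence $\mathcal Z=\{(p,x):x\in Z\}$ is smooth and irreducible, of dimension $2^{n+1}$. It dominates $V\oplus\tilde V$, because $Q$ has a maximum on $\gamma$ for real $p$. By generic smoothness, it is a finite connected covering over generic $p$, where the critical points are nondegenerate. The critical values $\lambda_x=Q(x)$ have derivatives
\begin{equation}\label{dlambda}
d\log\lambda_x(X,\tilde X)=\frac{X(z)}{f(z)}+\frac{\tilde X(y)}{g(y)},\qquad x=(z,y),\quad (X,\tilde X)\in V\oplus\tilde V .
\end{equation}
Different $x$ give different derivatives, so the $\lambda_x$ are generically distinct.

We can therefore fix a dense, $G$-invariant, Zariski-open set of \emph{good} points on which the following hold:
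\begin{itemize}
\item The components of $D$ are smooth and meet transversally (Bertini's theorem).
\item Lemma 1, with the normal form (\ref{nf}) if $n=4$, applies to $f$ and $g$.
\item $\mathcal Z$ is a covering, with nondegenerate critical points and distinct critical values.
\item $d\mu$ has its maximal rank.
\end{itemize}
For good $p$, let $T\subset\mathbb C^Z$ be the space of all functions $X/f+\tilde X/g$ on $Z$. Let $I\subset S^2V$ and $\tilde I\subset S^2\tilde V$ be the kernels of multiplication of forms. These are the quadrics that define the variety of product states.

\medskip\noindent\textbf{Lemma 2.} \emph{For good $p$, the kernel of $V\oplus\tilde V\to T$ is $\g p$. The kernel of the multiplication map $S^2T\to\mathbb C^Z$ is the image of $I\oplus\tilde I$.}
\medskip

Write $\cO(a,b)$ for the line bundle of degree $a$ in each $z_i$ and $b$ in each $y_i$. Put $\cE=\cO(1,0)\oplus\cO(0,1)$, and consider the map $\g\otimes\cO\to\cE$, $\xi\mapsto(\xi f,\xi g)$. The traceless matrix $h_i=z_iy_i^T-\Delta_i/2$ is never zero, and $h_i-\Delta_ie/2$ lies in the kernel at $(z,y)$. Let $\cA$ be the quotient of $\g\otimes\cO$ by these $n$ line bundles. It has rank $2n+1$, carries a map $\varphi:\cA\to\cE$, and fits into
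\begin{equation}\label{seq}
0\to\cO\to\cA\to\bigoplus_i\cT_i\to0,\qquad
0\to\cO(-1,-1)\to\cO^3\to\cT_i\to0 .
\end{equation}
The second sequence lives on the $i$th factor $\mathbb P^1\times\mathbb P^1$, where $\Lambda^2\cT_i=\cO(1,1)$.

The map $\varphi$ fails to be onto exactly on $Z$. Indeed, suppose that $\alpha\,\xi f+\beta\,\xi g=0$ at a point for all $\xi$, with $(\alpha,\beta)\ne0$. Taking $\xi=e$ gives $\alpha f=\beta g$. If exactly one of $f,g$ vanishes, its hypersurface is singular there. If both vanish, transversality fails, because $\g$ spans the tangent space to the intersection of those $\{\Delta_i=0\}$ that contain the point. So $fg\ne0$, and $\xi f/f+\xi g/g=0$ for all $\xi$. At site $i$ this equates two rank-one idempotents, one with image $\mathbb Cz_i$ and one with kernel $\ker y_i^T$. Hence $\Delta_i\ne0$, and the equations say that the point is critical. By nondegeneracy, $\mathcal N=\operatorname{coker}\varphi$ is isomorphic to $\cO_Z$, and $H^0(\cE)\to H^0(\mathcal N)$ is the map (\ref{dlambda}).

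The degeneracy locus thus has the expected codimension $2n$. In this situation, for $r=1,2$, the sheaf $S^r\mathcal N$ is resolved by the complex of Eagon--Northcott type \cite{Eisenbud} with terms
\begin{equation}
\cC_j=\Lambda^j\cA\otimes S^{r-j}\cE\quad(0\le j\le r),\qquad
\cC_{r+1+k}=\bigoplus_{\substack{a+b=k\\a,b\ge0}}\Lambda^{r+2+k}\cA\,(-1-a,-1-b)\quad(k\ge0).
\end{equation}
For $k\ge1$ the differential contracts with the two components of $\varphi$, lowering $a$ or $b$ by one. We claim that
\begin{equation}\label{exact}
H^0(\cC_1)\to H^0(\cC_0)\to H^0(S^r\mathcal N)
\end{equation}
is exact. By the hypercohomology spectral sequence, it suffices that the complex $H^{j-1}(\cC_\bullet)$ be exact at position $j$ for each $j\ge2$. For $r=j=2$, the sequences (\ref{seq}) give $H^1(\Lambda^2\cA)=0$.

For $j=r+1+k$ we need cohomology of degree $r+k$. The bundle $\Lambda^{r+2+k}\cA$ is filtered by products $\bigotimes_i\Lambda^{\rho_i}\cT_i$ with $\sum\rho_i=r+k+1$ or $r+k+2$. By the K\"unneth formula, a contribution requires degrees $q_i$ on the factors with
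\begin{equation}\label{excess}
\sum_iq_i=r+k,\qquad \sum_i(\rho_i-q_i)\in\{1,2\}.
\end{equation}
By (\ref{seq}), $\Lambda^\rho\cT_i(-1-a,-1-b)$ has cohomology at most in the following degrees $q$, symmetrically in $a,b$:
\[
\begin{array}{c|ccc}
&\rho=0&\rho=1&\rho=2\\\hline
a,b\ge1&2&1,2&2\\
a=b=0&\text{none}&1&0\\
a=0,\ b\ge1&\text{none}&1&1
\end{array}
\]
In the first row $\rho\le q$, which contradicts (\ref{excess}). In the second row exactly one $\rho_i$ must be 2 and the others 1. This gives $n+1=r+2$, which is impossible for $n\ge4$. In the third row the total degree is $n$, so only $k=n-r\ge2$ remains.

The summands with $a=0$ are terms of the complex $\cK_k=\Lambda^{r+2+k}\cA(-1,-1-k)$, $k\ge-r-2$. This is a twisted Koszul complex of $\cA\to\cO(0,1)$. That map is onto because $g=0$ is smooth, so $\cK_\bullet$ is exact. For $k\ge1$ its terms have cohomology only in degree $n$, by the table. For $k\le0$ we have $\sum\rho_i\le4\le n$, and any $\rho_i=0$ kills all cohomology. The only surviving case has $k=0$ and every $\rho_i=1$, again in degree $n$. Consequently $H^n(\cK_\bullet)$ is exact. The same applies to the summands with $b=0$. At $k=n-r$ the two complexes map into different summands, because $k-1\ge1$. This proves that (\ref{exact}) is exact.

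The $n$ line bundles divided out of $\g\otimes\cO$ have no cohomology, even after tensoring with $\cE$. Thus $H^0(\cA)=\g$ and $H^0(\cA\otimes\cE)=\g\otimes(V\oplus\tilde V)$. The case $r=1$ is now the first assertion of the lemma. The case $r=2$ says that the elements of $S^2(V\oplus\tilde V)$ vanishing on $Z$ are spanned by $\g p\cdot(V\oplus\tilde V)$ and the kernel of the map to $H^0(S^2\cE)$. That kernel is $I\oplus\tilde I$, which proves Lemma 2.

\medskip\noindent\textbf{Lemma 3.} \emph{For almost every good $p$, every good $p'$ with the same moments has the same set of critical values.}
\medskip

For large $\lambda$ define
\begin{equation}
F_p(\lambda)=\int_\gamma\frac{\Omega}{\lambda-Q}=\sum_{k\ge0}m_k(p)\lambda^{-k-1}.
\end{equation}
This function continues analytically along every smooth path $(p(\tau),\lambda(\tau))$ on which $p$ is good and $\lambda$ is neither zero nor a critical value. To see this, we lift $\partial_\tau$ to a vector field on $[0,1]\times Y$ that preserves each component of $D$ and the level set $Q/\lambda=1$. Near a point of $D$, transversality gives $\tau$-dependent coordinates in which the components are coordinate hyperplanes and $Q/\lambda$ is a Laurent monomial. Near a point of the level set, $Q/\lambda$ is itself a coordinate. In both cases we take $\partial_\tau$ in these coordinates, elsewhere we take any lift, and we patch by a partition of unity. Since $Y$ is compact, the flow exists. It carries $\gamma$ to cycles that avoid the poles of the closed form $\Omega/(\lambda-Q)$, and integration over them gives the continuation.

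Call $(p,x)\in\mathcal Z$ \emph{silent} if every branch of $F_p$ extends holomorphically across $\lambda_x$. Over a small ball of good $p$ the critical values stay distinct, so the branches depend holomorphically on $p$. Silence means that their local monodromy differences and negative Laurent coefficients vanish. The silent pairs therefore form an analytic subset of the connected covering.

If all pairs were silent, $F_p$ would extend to the universal cover of $\mathbb C\setminus\{0\}$. Being single valued near infinity, it would be entire in $1/\lambda$, so that $|m_k|^{1/k}\to0$. But for real $p$ this limit is $\max_\gamma Q>0$. Hence almost every $p$ has no silent critical point. For such $p$, each $\lambda_x$ is a singularity of some branch of $F_p=F_{p'}$, so it is a critical value of $p'$. The two sets have the same size, which proves Lemma 3.

We now prove (\ref{goal}). By Lemma 3, the critical values are constant along the local fiber of $\mu$ through almost every point. By (\ref{dlambda}) and Lemma 2, $\ker d\mu=\g p$ there. So $\mu$ has rank
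\[
N=2^{n+1}-3n-1
\]
at good points. Generic orbits have codimension $N$, so every invariant is algebraic over $\mathbb C(\mu)$.

There is a nonzero invariant $h$ that vanishes at all points that are not good. To obtain it, take a nonzero polynomial vanishing there, multiply it by its conjugate polynomial, and average over $U(2)^n$. An algebraic equation $\sum_jc_j(\mu)h^j=0$ with $c_0(\mu)\ne0$ shows that, for generic $p$, every $p'$ with $\mu(p')=\mu(p)$ is good.

We may also assume that $\mu(p)$ is a smooth point of the closure of the image, onto which $\mu$ is then a submersion at $p$ and $p'$. There is thus a local holomorphic map $\Phi$ with $\Phi(p)=p'$ and $\mu\circ\Phi=\mu$. By Lemma 3 and continuity, it preserves the critical values. We identify the critical sets of $p$ and $p'$ by their values. Differentiating with (\ref{dlambda}) gives $T\subset T'$, where primes refer to $p'$. Both spaces have dimension $N$, so $T=T'$.

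By Lemmas 1 and 2, the subspaces $E=V/f$ and $\tilde E=\tilde V/g$ of $T$ are copies of $V$ and $\tilde V$. Their sum is $T$, and their intersection is $R=\g f/f=\g g/g$. Regarding $I$ and $\tilde I$ as subspaces of $S^2E$ and $S^2\tilde E$, Lemma 2 gives
\begin{equation}\label{II}
I+\tilde I=I'+\tilde I'\subset S^2T .
\end{equation}
We shall read off $p$ from this space of quadrics.

The first task is to recover $E$ and $\tilde E$. Call $\alpha,\beta\in V^*$ \emph{partners} if $q(\alpha,\beta)=0$ for every $q\in I$, viewed as a symmetric bilinear form. Suppose that two nonzero subspaces of $V^*$ consist of mutual partners. Then
\begin{equation}\label{bound}
\text{both have dimension at most $n+1$, and one has dimension at most 2.}
\end{equation}
Indeed, such pairs of given dimensions form a projective variety on which the diagonal torus acts. By Borel's fixed point theorem, we may assume that both subspaces are spanned by computational basis vectors. Two bit strings at Hamming distance at least 2 are not partners, as one sees from the binomial in $I$ that exchanges one differing bit. A string has $n+1$ strings within distance 1, and two distinct strings have at most two in common. This gives (\ref{bound}).

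Let $\mathsf A,\mathsf B\subset T^*$ be the annihilators of $E'$ and $\tilde E'$, each of dimension $\nu=2^n-3n-1$. Denote their restrictions to $E$ by $\mathsf A_1,\mathsf B_1$, and to $\tilde E$ by $\mathsf A_2,\mathsf B_2$. Every quadric in $I'+\tilde I'$ vanishes on $\mathsf A\times\mathsf B$. By (\ref{II}), $\mathsf A_1,\mathsf B_1$ consist of mutual partners, and so do $\mathsf A_2,\mathsf B_2$. Suppose that $\mathsf A_1$ and $\mathsf B_1$ are both nonzero. For $n\ge5$, the spaces $\mathsf A_2,\mathsf B_2$ then have dimension at least $\nu-n-1>n+1$, contradicting (\ref{bound}).

For $n=4$ we use (\ref{nf}) and the basis $x_{ab}=u_av_b$. A nonzero functional that annihilates $\tilde E$ also annihilates $R$. It therefore restricts to a nonzero matrix $\operatorname{diag}(c_a)$ with $\sum c_ad_a=0$. This matrix has no nonzero partner $\beta$. The space $I$ contains the $2\times2$ minors of $x$ and the entries of $xx^T$ and $x^Tx$, which give, for distinct $a,b,h$,
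\[
c_a\beta_{aa}=0,\quad c_a\beta_{bb}+c_b\beta_{aa}=0,\quad c_h\beta_{ab}=0,\quad
c_a\beta_{ba}+c_b\beta_{ab}=c_a\beta_{ab}+c_b\beta_{ba}=0 .
\]
The first two equations force the diagonal of $\beta$ to vanish. If $\beta_{ab}\ne0$, the others force $c$ to be supported on $\{a,b\}$ with $c_a=\pm c_b$, contrary to $d_a^2\ne d_b^2$. Hence no nonzero element of $\mathsf A$ or $\mathsf B$ annihilates $\tilde E$. So $\mathsf A_2$ and $\mathsf B_2$ both have dimension $\nu=3$, again contradicting (\ref{bound}).

Therefore $\mathsf A_1=0$ or $\mathsf B_1=0$, which means that $E$ equals $E'$ or $\tilde E'$. The same holds for $\tilde E$, and $\tilde E\ne E$. After exchanging $f'$ and $g'$ if necessary, $E'=E$ and $\tilde E'=\tilde E$.

The second task is to recover the tensor structure. By (\ref{II}),
\[
I'\subset S^2E\cap(I+\tilde I)=I+(\tilde I\cap S^2R).
\]
The space $\tilde I\cap S^2R$ is a copy of $J_g$. Its Casimir relations also lie in $I$, because $\xi f/f=-\xi g/g$ on $Z$. By Lemma 1, the image of $I'$ in the space $S^2E/I$ of multiquadratic forms has dimension at most 6.

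The space $I'$ is spanned by the $2\times2$ minors of $n$ matrices of size $2\times2^{n-1}$, one for each qubit. The entries of each matrix form a basis of $E$, and we regard them as forms in $z$. Suppose that some minor is a nonzero form. Let $L$ be the $\mathbb C$-span of the columns of that matrix, and choose $s\in L$ with $s\wedge L\ne0$. The elements of $L$ with zero wedge product with $s$ form a space $Hs$, where $H$ is a space of rational functions. Also $\dim H+\dim(s\wedge L)=2^{n-1}$. The products $H\cdot(s\wedge L)$ lie in the span of the minors. Hopf's lemma \cite{ACGH} states that the products of two nonzero spaces of rational functions span at least the sum of their dimensions minus one. This gives $2^{n-1}-1\ge7$ dimensions, a contradiction. Thus $I'\subset I$, and so $I'=I$. Likewise $\tilde I'=\tilde I$.

Define linear automorphisms $\theta$ of $V$ and $\tilde\theta$ of $\tilde V$ by $X/f'=\theta X/f$ and $\tilde X/g'=\tilde\theta\tilde X/g$ in $T$. They satisfy $\theta f'=f$ and $\tilde\theta g'=g$, and they preserve the quadrics of the product states. A linear automorphism preserving the product states is a local invertible map followed by a permutation of the qubits \cite{Westwick}. Moving $p'$ by $\Gamma$, we may therefore assume $\theta=1$, so that $f'=f$. For $\xi\in\g$ we then have, in $T$,
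\[
\frac{\xi g}{g}=-\frac{\xi f}{f}=-\frac{\xi f'}{f'}=\frac{\xi g'}{g'}=\frac{\tilde\theta\xi\tilde\theta^{-1}g}{g}.
\]
Since $\tilde\theta$ normalizes $\g$, Lemma 1 gives $\tilde\theta\xi\tilde\theta^{-1}=\xi$. By Schur's lemma $\tilde\theta$ is a scalar, and $m_1(p')=m_1(p)\ne0$ makes it 1. This proves (\ref{goal}).

To finish, note that the $C^{(2,1)}_{ij}$ are distinct polynomials: on a Bell pair times single-qubit states, only the one belonging to that pair is nonzero. For generic $p$ they take distinct values, so every nontrivial permutation changes their list. The generic fiber of $(\mu,C^{(2,1)}_{ij})$ is therefore one orbit of $G$ and conjugation. In characteristic zero, a polynomial that is constant on the generic fibers of a polynomial map is a rational function of that map. This gives part (a). Real points are Zariski dense, and invariants separate the orbits of the compact group $U(2)^n$, which gives part (b). Theorem 1 is proved.

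None of the three qualifications in the theorem can be dropped in general. First, all the averages are even, while there are states that are not LU equivalent to their conjugates \cite{Acin}.

Second, the homogeneous polynomial identities of Ref.~\cite{YC} have no complete analogue for $n\ge4$. By (\ref{mk}), the polynomials of degree six in the averages are spanned by $m_1^3$, $m_1m_2$, $m_3$, $m_1C^{(2,1)}_{ij}$ and $C^{(3,1)}_{ij}$, which are $3+2\binom n2$ functions. The even invariants of degree six correspond to symmetric forms on the multiplicity spaces of $S^3V$. By Schur--Weyl duality, the component in which $j$ chosen qubits carry the partition $(2,1)$ has multiplicity $1,0,1,1,3$ for $j=0,\dots,4$. So there are at least $1+\binom n2+\binom n3+6\binom n4$ independent ones, a larger number for every $n\ge4$.

Third, exceptional states exist. Label seven qubits by the nonzero $v\in\mathbb F_2^3$, and take the real state
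\begin{equation}\label{fano}
|\psi\rangle=\frac1{\sqrt8}\sum_{u\in\mathbb F_2^3}\bigotimes_v|u\cdot v\rangle .
\end{equation}
Its symmetry group $GL_3(\mathbb F_2)$ is transitive on pairs, so exchanging two qubits changes none of the averages (\ref{Ckl}). But a three-qubit reduced state has rank 4 if the three labels sum to zero, and rank 8 otherwise. The exchange alters this pattern, so the two states are inequivalent.

We next remove all exceptions by correlating the outcomes and pairs that belong to one random basis. For $U\in U(2)^n$ put $\phi=U\psi$ and $w_s=|\phi_s|^2$. A two-dimensional face $P$ of the cube $\{0,1\}^n$ specifies a pair of qubits and an outcome for the others, with probability $W_P$ and concurrence $C_P$. Call the list of all $w_s$ and $W_P^2C_P^2$ the \emph{record} of $\phi$. A \emph{joint average} is the Haar average over $U$ of a monomial in the record. Write $\psi$ as a tensor product over disjoint sets of qubits, with factors that cannot be split further.

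\medskip\noindent\textbf{Theorem 2.} \emph{Let $n\ge2$ and let $\psi$ be any $n$-qubit pure state. A pure state $\psi'$ has the same joint averages if and only if it is LU equivalent to a state obtained by conjugating some of the factors of $\psi$. In particular, every genuinely entangled state is determined up to LU transformations and conjugation.}
\medskip

Conjugating a factor of $\psi$ together with its local unitaries preserves the record and the Haar measure, which proves sufficiency. Conversely, the joint averages determine the compactly supported distribution of the record, and hence its support. So for every $U$ there is a $U'$ such that $\phi'=U'\psi'$ has the same record as $\phi=U\psi$. We show that one generic $U$ is enough. As in phase retrieval \cite{Bruck}, the reason is the irreducibility of a polynomial.

For almost every $U$, all amplitudes $\phi_s=\sqrt{w_s}\,e^{i\vartheta_s}$ are nonzero. On a face $P$ put $\kappa_P=\vartheta_{00}-\vartheta_{01}-\vartheta_{10}+\vartheta_{11}$, with phases taken modulo $2\pi$. Equation (\ref{conc}) gives
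\begin{equation}
\tfrac14W_P^2C_P^2=w_{00}w_{11}+w_{01}w_{10}-2\sqrt{w_{00}w_{01}w_{10}w_{11}}\,\cos\kappa_P .
\end{equation}
Hence $\kappa'_P=\epsilon_P\kappa_P$ for some signs $\epsilon_P$. On a three-dimensional subcube, let $a_t$ and $b_t$ be the faces $s_1=t$ and $s_2=t$. Any phases satisfy
\begin{equation}\label{cube}
\kappa_{a_0}-\kappa_{a_1}=\kappa_{b_0}-\kappa_{b_1}=\sum_s(-1)^{s_1+s_2+s_3}\vartheta_s .
\end{equation}
Applied to $\phi'$, this gives
\begin{equation}\label{signs}
\sum_s(-1)^{s_1+s_2+s_3}\big(\epsilon_{a_{s_1}}-\epsilon_{b_{s_2}}\big)\vartheta_s=0 .
\end{equation}

Suppose that the three directions belong to one factor, on $m\ge3$ qubits. Only the amplitudes of that factor matter in (\ref{signs}), and we use $\phi_s$ for them. Its form $f$ is irreducible, since a factorization of a multilinear form splits the qubits. The amplitude $\phi_s$ is $f$ evaluated on row $s_i$ of each $U_i$. Up to a sign and determinants, $\bar\phi_s$ is the irreducible form $\tilde f$ of the spin-flipped factor, evaluated on the opposite rows.

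These sixteen functions are pairwise nonassociate primes in the unique factorization domain $\mathbb C[GL_2^m]$. Two of them can involve the same rows only if the subcube contains complementary strings, so that $m=3$. In that case $\tilde f$ is not proportional to $f$, because the spin flip is antiunitary with square $-1$. Hence $\prod_s(\phi_s/\bar\phi_s)^{c_s}=1$, for integers $c_s$ not all zero, holds only on a null set of $U$.

Outside finitely many such sets, (\ref{signs}) and its permuted versions force all six signs on the subcube to agree. The faces of a cube are connected through its three-dimensional subcubes. So, with the qubits outside the factor fixed, all faces inside it share one sign. This is trivially true for a two-qubit factor as well.

A face whose two directions lie in different factors has $\kappa_P=0$, and so $\kappa'_P=0$. By (\ref{cube}), $\kappa_P$ and $\kappa'_P$ for a face inside a factor are then independent of the qubits outside it. Conjugate those factors of $\phi$ whose sign is $-1$. Now $\kappa'_P=\kappa_P$ on every face, so $\vartheta'_s-\vartheta_s$ has vanishing second differences and is affine in $s$. Thus $\phi'$ differs from the resulting state by local phases, which proves Theorem 2.

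All the quantities above can be obtained by local measurements and classical communication, as in Ref.~\cite{YC}. The probabilities are outcome frequencies, and the concurrence of a pure pair follows from the reduced state of either qubit \cite{Sancho}. No shared reference frame is needed. By Hilbert's basis theorem, finitely many joint averages suffice for each $n$.

To conclude, the relation of Yang and Chen extends from five invariants of three qubits to all even invariants of any number of qubits, with rational functions in place of polynomials. The distribution of a single outcome probability already fixes a generic state of four or more qubits up to LU transformations, conjugation and relabeling. Joint averages fix every pure state, up to an ambiguity that is exactly known. Our proofs give neither an explicit value of $K$ nor closed forms for the rational functions. These questions, and the sampling cost of a reconstruction, remain open.

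\end{document}
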